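\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{On the jump of dimension at the explosion of a chaotic attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Explosions of the chaotic attractor, accompanied by a jump of the fractal dimension $D_{-4}$, have been observed numerically in the strongly driven, damped, single-well Duffing oscillator. It is proved that for every damping and stiffness infinitely many explosions occur in each amplitude interval $[I,I+I^{3/4}]$ with $I$ large. In explosions of one kind, arbitrarily small disjoint bunches of box dimension arbitrarily close to $1$ turn, at a single critical amplitude, into a connected set of dimension at least $2-O(1/\ln I)$. In explosions of a second kind, natural measures exist on both sides and $D_q-1$ grows by an arbitrarily large factor for all $q\le0$, while the maximal Lyapunov exponent obeys the same bound immediately after the explosion as before it.
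\end{abstract}

\maketitle

\section{Introduction}

The periodically driven, damped Duffing oscillator is a classical example of a dissipative system with chaotic motion. Ueda \cite{Ueda} discovered that its strange attractor can explode: under a small change of a control parameter, disjoint bunches spread over a much larger region of phase space. He traced this to a tangency of invariant manifolds, and the mechanism became the basis of the theory of interior crises \cite{GOY}. The response of the Lyapunov exponent \cite{PL,MR} and of the multifractal spectrum \cite{ST} to a crisis has been studied numerically and by scaling arguments.

Badank\'o and Sailer \cite{BS} found numerically two very sudden explosions in a single-well oscillator at large driving amplitude $I$. They observed a nearly linear rise of the maximal Lyapunov exponent and a jump of the generalized dimension $D_{-4}$. They regarded a dynamical analysis as hardly feasible at such strong driving, and they cautioned that their values of $D_q$ for $q<0$ may be far from exact.

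On the mathematical side, strange attractors with Sinai--Ruelle--Bowen (SRB) measures are known to occur near generic homoclinic tangencies \cite{MV,BY,WY}. For suitable parameters just before their crisis, H\'enon-like attractors are known to be maximal in a trapping region \cite{Viana,CM,Kuch}. These results do not produce an explosion in the oscillator. Nor do they bound the dimensions of negative order, which depend on the least visited parts of a nonhyperbolic attractor.

Here the explosions and the jump are proved for the oscillator of \cite{BS}, with arbitrary damping $\gamma>0$ and arbitrary stiffness. We construct infinitely many explosions of each of two kinds. In both, the attractor consists beforehand of $L$ disjoint bunches, where $L$ is arbitrarily large.

In a {\em complete} explosion all bunches merge, and the box dimension jumps from at most $1+2/(\gamma L)$ to at least $2-C/\ln I$. Asymptotically this is the largest jump possible for a planar set that contains a curve.

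In a {\em nested} explosion the bunches merge in groups of $k$, where $k$ is any prescribed large integer. Natural (SRB) measures exist for sets of amplitudes of positive measure on both sides, and for these
\begin{equation}
D_q^{\rm before}\le 1+\frac{9}{\gamma L},\qquad
D_q^{\rm after}\ge 1+\frac{k}{3\gamma L}\qquad\text{for all }q\le0 .
\end{equation}
The Lyapunov exponent does not take part in this jump. The results are asymptotic in $I$ and do not locate the two particular explosions of \cite{BS}.

In Sect.~\ref{osc} the Poincar\'e map is determined at large amplitude and the explosions are constructed. Sect.~\ref{lyap} treats the natural measures and their maximal Lyapunov exponents. The generalized dimensions are estimated in Sect.~\ref{dim}. Sect.~\ref{sum} collects the conclusions and their limits.

\section{Exploding attractors for the strongly driven Duffing oscillator}\label{osc}

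The equations of motion are
\begin{equation}\label{eom}
\dot x=v,\qquad \dot v=-\gamma v-\delta^2(x+x^3)+I\cos2\pi t ,
\end{equation}
with fixed $\gamma,\delta>0$. The Poincar\'e map $\Pi$ from $t=0$ to $t=1$ is real-analytic in $(x,v,I)$ and has Jacobian $e^{-\gamma}$. The energy plus a small multiple of $xv$ is a Lyapunov function at infinity, so there is a bounded absorbing region, uniformly for bounded $I$. By symmetry $\Pi=F^2$, where $F$ is the map from $t=0$ to $t=1/2$ followed by $(x,v)\mapsto(-x,-v)$. The letters $c,C$ denote positive constants that may change from line to line.

As usual in the theory of crises, the attractor $\A$ belonging to a saddle periodic point is the closure of the unstable manifold of its orbit.

An arc {\em crosses} $W^s(P)$ if one of its iterates has a subarc near the saddle $P$ with ends on opposite sides of $W^s_{\rm loc}(P)$. Its later iterates then contain subarcs that follow any given compact arc of $W^u(P)$ arbitrarily closely. Consequently, if $W^u(P)$ crosses $W^s(O)$ for another saddle $O$, so does the arc.

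A compact unstable arc $\Gamma$ {\em fills dimension} $D$ if, for some $l\ge1$ and $r<1$ and all $j$, the arc $\Pi^{lj}\Gamma$ contains at least $cr^{-jD}$ points at mutual distances at least $cr^j$. Any invariant set containing $\Gamma$ then has lower box dimension at least $D$.

\subsection{The Poincar\'e map at large amplitude}

At large amplitude the motion is adiabatic except near the zeros of the force. This picture goes back to the asymptotic analyses in \cite{Byatt,ES}. We need it with error control. Put $\hat\gamma=\gamma/2\pi$, $\hat\delta=\delta/2\pi$, $b=e^{-\gamma/2}$, $\eps^4=(2\pi)^3/(\delta I)$ and
\begin{equation}
\Omega=\sqrt3\,\eps^{-4/3}\!\int_0^\pi\!\sin^{1/3}\!\tau\,d\tau,\qquad
T=\frac7{12}\,\eps^{-1/3}\!\int_0^\pi\! e^{-\hat\gamma\tau}\sin^{-2/3}\!\tau\,d\tau .
\end{equation}
Thus $\Omega\propto I^{1/3}$ and $T\propto I^{1/12}$.

\begin{lemma}\label{red}
There is an area-preserving $C^1$ diffeomorphism $K$ of $\mathbb C$, with $K(0)\ne0$, such that the following holds. On any fixed disc and for small $\eps$, in a coordinate $w$ depending continuously on $\eps$,
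\begin{equation}\label{map}
F(w)=K_\eps\big(\sqrt b\,w\,e^{i(\Omega-T|w|^2)}\big),\qquad K_\eps\to K\ \text{in }C^1\text{ as }\eps\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\em Normal form.} The substitution $2\pi t=\eps s-\pi/2$, $x=2\pi y/(\eps\delta)$ gives
\[
y''+\hat\gamma\eps y'+\hat\delta^2\eps^2y+y^3=\rho(s),\qquad \rho=\eps^{-1}\sin\eps s .
\]
For $0<s<\pi/\eps$ let $a=\rho^{1/3}$, $\omega=\sqrt3a$, $u=y-a$ and $z=(\omega u-iu')/\sqrt{2\omega}$. Then $u=(z+\bar z)/\sqrt{2\omega}$ and
\[
z'=\Big(i\omega-\frac{\hat\gamma\eps}2\Big)z+\Big(\frac{\omega'}{2\omega}+\frac{\hat\gamma\eps}2\Big)\bar z
+\frac{i}{\sqrt{2\omega}}\big[3au^2+u^3+a''+\hat\gamma\eps a'+\hat\delta^2\eps^2(a+u)\big].
\]
Say that a coefficient has order $e$ if for every $i$ its $i$th derivative is $O(\rho^{e-i})$, uniformly in $\eps$. Since $\eps\le1/\rho$, a monomial of degree $n$ in $z,\bar z$ has order $\frac56-\frac n2-\frac{4j}3$, where $j$ counts its factors $\eps$ and its differentiations in $s$. The constant term has $j=2$.

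A monomial $c(s)z^n\bar z^l$ with $n-l\ne1$ is removed by the substitution $z\to z+cz^n\bar z^l/[i\omega(n-l-1)]$. This preserves the rule for the orders, and the new terms have order lower by at least $1/2$ than the removed one. We remove such terms in decreasing order.

The monomials that remain have odd degree. The only ones of order above $-5/3$ are $i\omega z$, $-\hat\gamma\eps z/2$ and the cubic term with $j=0$. The last is the usual anharmonic frequency shift $(\frac34-\frac52)|z|^2/\omega^2$, where the two contributions come from $u^3$ and $3au^2$. After finitely many substitutions we have, for bounded $z$ and large $\rho$,
\begin{equation}\label{nf}
z'=\Big[i\omega-\frac{7i}{12a^2}|z|^2-\frac{\hat\gamma\eps}2\Big]z+\mathcal P(|z|^2,s)\,z+O(\rho^{-3}).
\end{equation}
Here $\mathcal P$ is a polynomial of order $-5/3$, and the remainder bound holds in $C^1$ with respect to $z$.

Without its last two terms, Eq.~(\ref{nf}) is explicitly solvable on $[0,\pi/\eps]$. Let $w(s)$ and $\tilde w(s)$ be the values at $0$ and at $\pi/\eps$ of the explicit solution that passes through $z(s)$ at time $s$. Then $\tilde w=\sqrt b\,we^{i(\Omega-T|w|^2)}$.

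For $s\le\pi/2\eps$ we have $\rho\asymp s$, and the shear accumulated since time $0$ is $O(s^{1/3})$. The term with $\mathcal P$ commutes with rotations, so it contributes $O(s^{1/3-5/3})$ to $w'$, in $C^1$. The remainder contributes $O(s^{2/3-3})$. Hence
\begin{equation}\label{int}
w'=O(s^{-4/3})\quad\text{in }C^1 .
\end{equation}
The same bound holds for $\tilde w$ on the second half of the interval, with $\pi/\eps-s$ in place of $s$.

Take $w(\pi/2\eps)$ as the coordinate at $t=0$. Let $K_\eps$ map $\tilde w$ at one extremum of the force to $w$ at the next, the reflection included. This gives the form (\ref{map}). Since the bound (\ref{int}) is integrable, $K_\eps$ converges in $C^1$ to the map $K:\tilde w(-\infty)\mapsto w(+\infty)$ of the equation
\begin{equation}\label{inner}
y''+y^3=s ,
\end{equation}
provided that $z$ stays bounded along the solutions of (\ref{inner}), locally uniformly in the initial data.

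{\em Boundedness.} By the symmetry $(s,y)\to(-s,-y)$ it suffices to treat $s\to+\infty$. For any function $a(s)$, put $u=y-a$, $\mathcal R=a''+a^3-s$ and
\[
V=\tfrac32a^2u^2+au^3+\tfrac14u^4\ge\tfrac12a^2u^2,\qquad E=\tfrac12u'^2+V .
\]
Then
\begin{equation}\label{en}
E'=-\mathcal Ru'+a'u^2(3a+u).
\end{equation}
Take $a=s^{1/3}$, so that $\mathcal R$ is integrable at infinity. The inequality $au^2(3a+u)\le3V$ gives $E=O(a^3)$, and hence $u/a=O(a^{-1/2})$. The corrected energy $E_1=E+a'uu'/2a=E[1+O(s^{-4/3})]$ then satisfies
\[
E_1'\le\frac{a'}a\,[1+O(a^{-1/2})]E_1+C|\mathcal R|\sqrt{E_1}.
\]
Thus $E=O(a)$, which means that $z$ is bounded.

By (\ref{int}), every value of $w(+\infty)$ belongs to exactly one solution, and likewise at $-\infty$. So $K$ is a diffeomorphism of $\mathbb C$. It preserves area because the flow and the shear do, while the normalizing substitutions tend to the identity at infinity.

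{\em The kick does not vanish.} Let $w(+\infty)=0$. Then $z=O(s^{-1/3})$ by (\ref{int}), so $E\to0$. Use (\ref{en}) with $a=s^{1/3}$ for $s\ge1$ and $a=(2+s)/3$ for $0\le s\le1$. For this choice
\[
\int_0^\infty|\mathcal R|\,ds=\frac13+\frac{11}{108}<\frac12 .
\]
Suppose that $y$ has a zero in $[0,\infty)$. Beyond the last zero the second term in (\ref{en}) is nonnegative, so $\sqrt{2E}<1/2$ at that zero. But there $u=-a$, and $2E\ge\frac32a^4\ge\frac8{27}>\frac14$. This contradiction shows that $y(0)>0$. By symmetry, $\tilde w(-\infty)=0$ implies $y(0)<0$. Therefore $K(0)\ne0$.
\end{proof}

\subsection{A large unstable manifold with a tangency}

We use a theorem of Takens \cite{Takens}; see also \cite{Duj}. Suppose that a real-analytic one-parameter family of surface diffeomorphisms has a saddle with multipliers $\sigma,\nu$ for which $\ln|\sigma|/\ln|\nu|$ is not constant. Suppose also that a tangency is inevitable. This means that continuously varying arcs of $W^u$ and $W^s$ in a disc are disjoint at one end of the parameter interval and cross at least twice at the other, while the endpoints of each stay off the other. Then at some parameter there is a quadratic homoclinic tangency that unfolds with nonzero speed.

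\begin{lemma}\label{big}
For large $I_0$ there is a subinterval of $[I_0,I_0+I_0^{3/4}]$ on which $\Pi$ has a saddle fixed point $O$, with unstable multiplier $|\sigma|\asymp T^2$, and the following properties.

(i) Both branches of $W^u(O)$ cross $W^s(O)$.

(ii) An arc $\Gamma\subset W^u(O)$ has diameter at least $cI^{5/24}$ and fills a dimension $D\ge2-C/\ln I$.

(iii) At some amplitude $I_t$ there is a quadratic homoclinic tangency of $O$ that unfolds with nonzero speed.
\end{lemma}

\begin{proof}
Write $w=\sqrt Je^{i\varphi}$ and $\theta=\varphi+\Omega-TJ$. Let $S(J,\theta)=|K(\sqrt{bJ}e^{i\theta})|^2$, and let $S_-(J)$ and $S_+(J)$ be its minimum and maximum over $\theta$.

{\em Choice of actions.} We have $S_-(0)>0$. If the $K$-image of the disc $|w|^2\le bJ$ contains $0$, as it does for large $J$, comparison of areas gives $S_-(J)\le bJ$. So the equation $S_-(J)=J$ has a largest root $J_*>0$, and for $J$ near $J_*$ the image of the disc misses $0$. For such $J$ the function $|K|^2$ has no critical point in the disc. Therefore $S_-$ decreases near $J_*$, and $\partial_JS<0$ at every minimizing angle. Also $S_+(J_*)>J_*$, since $K$ cannot map a circle onto a larger circle.

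Call a pair $(J,J')$ regular if $S(J,\theta)=J'$ and $\partial_\theta S\neq0$ for some $\theta$. By Sard's theorem this holds for almost every $J'\in(S_-(J),S_+(J))$. By Fubini's theorem we can choose $\bar J_1,\bar J_2,\bar J_3$ slightly above $J_*$ such that, with $\bar J_0=S_-(\bar J_1)$, the pairs
\[
(\bar J_1,\bar J_2),\quad(\bar J_2,\bar J_1),\quad(\bar J_0,\bar J_3),\quad(\bar J_3,\bar J_2)
\]
are regular. Here $\bar J_1$ is taken so close to $J_*$ that $\bar J_3>S_-(\bar J_0)$ is possible.

Near each of these pairs, one step $(J,\varphi)\mapsto(J',\varphi')$ of $F$ can be solved as $\theta=\vartheta(J,J')$, $\varphi'=\psi(J,J')$. These functions are bounded in $C^1$ uniformly in $\eps$. Moreover $|\partial_J\psi|\ge c$, because $K$ is a diffeomorphism. Orbits that follow the pairs are the solutions of
\begin{equation}\label{ai}
J_n=\frac{\Omega-2\pi k_n}T+\frac{\psi(J_{n-1},J_n)-\vartheta(J_n,J_{n+1})}T,\qquad k_n\in\mathbb Z .
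\end{equation}
This is an anti-integrable limit in the sense of \cite{AA}.

Fix a small $h>0$, and let the first term on the right lie within $2h$ of the prescribed value $\bar J$. For large $T$ the right side is a contraction, with constant $O(1/T)$, on sequences within $3h$ of the prescribed values. The same holds for the equations with $n<0$ when $J_0$ is given. It also holds for those with $n\ge0$ when a bounded $\varphi_0$ is given in place of $\psi(J_{-1},J_0)$. Solutions whose $k_n$ agree on a half-line approach each other exponentially along it.

{\em Proof of (i) and (ii).} A sequence of period two following $\bar J_1,\bar J_2$ gives a fixed point $O$ of $\Pi$ with action near $\bar J_1$. The trace of $D\Pi(O)$ is $T^2$ times the product of the two values of $\partial_\theta S$, up to $o(T^2)$. Hence $|\sigma|\asymp T^2$.

Keep the past integers of $O$ and let $|J_0-\bar J_1|\le3h$. This gives an arc $\Gamma\subset W^u(O)$, which is a graph over $J$ of bounded slope. In the variables $(x,v)$ its diameter is at least $c\eps^{-5/6}$, which is of order $I^{5/24}$. The stable arcs obtained from (\ref{ai}) have $dJ/d\varphi=O(1/T)$. Changing only $k_0$ by $\pm1$ therefore gives transverse homoclinic points on $\Gamma$, one on each side of $O$. This proves (i).

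Changing $k_{-1},\dots,k_{-2j}$ freely gives at least $(cT)^{2j}$ graphs in $\Pi^j\Gamma$ over the same interval. Compare two of them at equal $J_0$. Let $e_n$ be the difference of their actions, and let $n_1$ be the largest index at which their integers differ. For small $h$, Eq.~(\ref{ai}) gives $|e_{n_1}|\ge\pi/T$. For $n_1<n<0$ it gives $|e_{n-1}|\le CT\max(|e_n|,|e_{n+1}|)$. So the two graphs are at least $c|e_{-1}|\ge c(CT)^{-2j-1}$ apart in $\varphi$. Taking $J_0$ on a grid of this spacing shows that $\Gamma$ fills dimension $1+\ln(cT)/\ln(CT)\ge2-C/\ln I$.

{\em Proof of (iii).} Vary $I$ so that $\Omega=\Omega(I_0)+(\tau+h)T(I_0)$ with $|\tau|\le h$. Then $I-I_0=O(hI_0^{3/4})$. With fixed integers, the first term in (\ref{ai}) can be kept equal to $\bar J+\tau+o(1)$.

Take a maximal interval, possibly a single point, of angles minimizing $S(\bar J_1,\cdot)$. Enlarge it slightly to $[\theta_-,\theta_+]$, so that $S(\bar J_1,\theta_\pm)>\bar J_0$. The $K$-image of this circular arc lies in a sector of opening less than $2\pi$. The map $F$ takes a subarc of $\Gamma$ to an unstable arc in that sector, along which
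\[
J=S(\bar J_1+\tau,\theta)+o(1),\qquad\theta_-\le\theta\le\theta_+ .
\]
The sequence $\bar J_0,\bar J_3,\bar J_2,\bar J_1,\bar J_2,\dots$ gives a stable arc $J=\bar J_0+\tau+o(1)$ across the sector. Both arcs belong to the fixed point $F(O)$ of $\Pi$.

For small $h$ the ends of the unstable arc always lie above the stable arc. At $\tau=-h$ the whole unstable arc lies above it, because $S_-$ decreases. At $\tau=h$ a point of it lies below, because $\partial_JS<0$ at a minimizer. So a tangency is inevitable for $F(O)$, and hence for $O$.

Finally, $\sigma\nu=e^{-\gamma}$. If $\ln|\sigma|/\ln|\nu|$ were constant, both multipliers would be constant. By analyticity and the absorbing region, $O$ would then continue as a saddle down to $I=0$. There the only periodic solution is a sink. So Takens' theorem applies.
\end{proof}

\subsection{The critical parameter}

Let $f(X)=\alpha-X^2$. Its fixed points are $X_+\approx1$ and $X_-\approx-2$, and its inverse branches are $g_\pm(X)=\pm\sqrt{\alpha-X}$. We call
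\begin{equation}\label{hl}
H(X,Y)=(G(X,Y,\alpha),X),\qquad |X|,|Y|\le10,\quad1.9\le\alpha\le2.1,
\end{equation}
a H\'enon-like family if $G$ is sufficiently $C^2$-close to $f$ and $0<\beta/2\le-\partial_YG\le\beta$. For such families $o(1)$ refers to this closeness. Compact pieces of the invariant manifolds of a saddle depend $C^1$-continuously on the family, also at the noninvertible limit \cite{PT}. Let $P$ and $Q$ be the saddles that continue $X_+$ and $X_-$. Note that $\|DH\|\le5$ for $|X|\le2.3$.

\begin{lemma}\label{crit}
There is a single value $\alpha_c=2+o(1)$ with the following properties.

(a) For every $\alpha\le\alpha_c$, the point $P$ is interior to a closed region $\mathcal D$ with $H(\mathcal D)\subset\mathcal D\cap[-2.1,2.1]^2$.

(b) For every $\alpha>\alpha_c$, the manifold $W^u(P)$ contains a point with $X\le-3$ and $|Y|\le3$.
\end{lemma}

\begin{proof}
The curve $W^s_{\rm loc}(Q)$ is nearly vertical. Let $d$ be the signed horizontal distance to the right of it. The strip $\mathcal S=\{d\circ H\ge0,\ |Y|\le3\}$ lies between this curve and its other preimage, which is near $X=-X_-$. The manifold $W^u(Q)$ contains an increasing graph $Y=u(X)\approx g_-(X)$ over $-3\le X\le1.6$. Put
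\[
\Delta(\alpha)=\min_{|X|\le1}d\big(H^2(X,u(X))\big).
\]
The minimized function is $C^1$-close to $f^2(X)-X_-$. The $\alpha$-derivative of the latter is $1-2f(X)+(1+4\alpha)^{-1/2}<-0.4$. So $\Delta$ decreases strictly and has one zero $\alpha_c=2+o(1)$. The minimum is attained at some $X_*=o(1)$.

(a) Let $\Delta\ge0$. Let $\mathcal D$ be the closure of the set of points of $\mathcal S$ with $X>3/2$ or $Y\ge u(X)$. Take $(X,Y)\in\mathcal D$, with image $(X',X)$. This image has $d\ge0$. If $|X|>1$, it clearly lies in $\mathcal S$. If $|X|\le1$, it lies on or to the left of $H(X,u(X))\in\mathcal S$, because $\partial_YG<0$, and so it lies in $\mathcal S$ again.

It remains to check that $X\ge u(X')$ when $X'\le3/2$. For $X>0$ this is trivial. Otherwise $X'\le G(X,u(X))$ gives $u(X')\le u(G(X,u(X)))=X$.

(b) Let $\Delta<0$ and suppose that $W^u(P)\subset\mathcal S$. Let $d_0\ge0$ be the infimum of $d$ on $W^u(P)$. This manifold meets $X=0$, so $d_0\le\Delta+o(1)$, and hence $d_0=o(1)$.

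In $\mathcal S\cap\{X\le-3/4\}$, one step multiplies $d$ by at most $5$ and $|Y-u(X)|$ by at most $C\beta$. Given $d_1$ slightly larger than $d_0$, let $n$ be maximal with $5^nd_1<1$. Take an arc of $W^u(P)$ from a point with $d<d_1$ to its first meeting with $X=-3/4$. Iterate it, and cut it at its first meeting with that line before each further step. The $n$th image runs from $X<-0.9$ to $X>1.3$. So it contains a point $(X_*,Y)$ with
\[
|Y-u(X_*)|\le C(C\beta)^n\le C\,25^{-n}\le Cd_1^2 .
\]
Two more steps give $d_0\le\Delta+Cd_1^2$. Letting $d_1\to d_0$, we get $d_0<Cd_0^2$. This is impossible for small $d_0\ge0$.

Thus an orbit in $W^u(P)$ leaves $\mathcal S$. One step later it has $d<0$, and then $|d|$ grows geometrically until $X\le-3$.
\end{proof}

\subsection{Complete and nested explosions}\label{win}

{\em Complete windows.} For the saddle $O$ we have $\ln|1/\nu|/\ln|\sigma|=1+\gamma/\ln|\sigma|$, which tends to $1$ from above as $I_0\to\infty$. Resonances of any given order are therefore absent for large $I_0$. For any prescribed $m\ge3$, Sternberg's theorem with parameters \cite{Tak71} then gives $C^m$ coordinates near $O$ in which $\Pi(\xi,\zeta)=(\nu\xi,\sigma\zeta)$.

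Write the passage along the tangent orbit as $\Pi^{n_0}(\xi,1+\chi)=(A,B)$. At $\xi=\chi=0$, $I=I_t$ we have $B=B_\chi=0$, while $A_\chi,B_\xi,B_{\chi\chi},B_I$ are nonzero. For even $n$, the return map after $p=n+n_0$ periods is
\[
(\xi,\chi)\mapsto(\nu^nA,\ \sigma^nB-1).
\]
It has a fixed point $(\xi_n,\chi_n)$ with $B_\chi=0$ at an amplitude $I_n\to I_t$. Following \cite{PT}, put
\[
X=c_1\sigma^n(\chi-\chi_n),\qquad Y=c_2(\sigma/\nu)^n(\xi-\xi_n),\qquad\alpha=c_3\sigma^{2n}(I-I_n),
\]
with suitable nonzero constants and with the multipliers taken at $I_n$. As $n\to\infty$, the return map tends in $C^m$ to $(\alpha-X^2,X)$. If $W=c_4\sigma^{2n}(\xi-\xi_n)$ is used instead of $Y$, the limit is
\begin{equation}\label{wy}
(X,W)\mapsto(\alpha-X^2+W,\,0).
\end{equation}

Taking the $Y$ component of the image as the new coordinate $X$ gives the form (\ref{hl}) exactly, with $\beta\asymp e^{-\gamma p}$. The amplitudes with $1.9\le\alpha\le2.1$ form a {\em complete window}, and its saddle is $P$. The first $p$ images of the box have diameter $O(|\sigma|^{-n})$, and they do not return to the box before time $p$. The words {\em before} and {\em after} refer to increasing $\alpha$, whatever the sign of $c_3$.

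{\em Escape.} Fix a small $h>0$. In the whole region $|\chi|\le h$, $\xi=O(|\nu|^n)$, Taylor's formula gives
\[
X'=\alpha[1+O(h)]-X^2[1+O(h)]+o(1)(1+|Y|),\qquad |Y'|\le C|X|+o(1)(1+|Y|).
\]
Along the orbit of the point in Lemma \ref{crit}(b), $|X|$ therefore grows by at least the factor $3/2$ per return, until $|\chi|>h$.

Iterate the arc of $W^u(P)$ from $P$ to this point until it first leaves $|\chi|<h$. It then has a subarc from $\chi=o(1)$ to $|\chi|=h$. The map $\Pi^{n_0}$ takes this subarc to an arc from $\zeta=o(1)$ to $|\zeta|\ge ch^2$. After a number of further steps independent of $n$, a part of it follows a branch of $W^u(O)$ past a transverse homoclinic point. Hence, for large $n$,
\begin{equation}\label{esc1}
W^u(P)\text{ crosses }W^s(O)\quad\text{for all }\alpha\in(\alpha_c,2.1].
\end{equation}

{\em Nested windows.} The same computation, without the variable $\xi$, applies to $f$ at $\alpha=2$, where the critical point lands on $X_-$ (cf.\ \cite{EE}). Indeed,
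\[
f^2(X)-X_-=(\alpha-\alpha^2-X_-)+2\alpha X^2-X^4 ,
\]
and the bracket vanishes at $\alpha=2$ with derivative $-8/3$. So for every large $k$ there is an interval of $\alpha$, just below $2$, on which $f^k$ near $0$ is close to the quadratic family after affine rescaling. Denote the rescaled parameter by $\tilde\alpha\in[1.9,2.1]$.

Fix $k$ and let $n\to\infty$. Denote the abscissae along an orbit of $H$ by $X_j$. As coordinates of the point $(X_1,X_0)$ use the rescaled values of $(X_k,X_0)$, as in \cite{CLM}. Then $H^k$ has the form (\ref{hl}) with $\tilde\beta\asymp e^{-\gamma pk}$. These amplitudes form a {\em nested window}, with saddle $\tilde P$ and critical value $\tilde\alpha_c$.

For $\tilde\alpha>\tilde\alpha_c$, an arc of $W^u(\tilde P)$ projects over the rescaled interval $[-3,0.9]$. By the escape argument for $f$, an iterate of this interval covers $[-1.6,1.6]$, and the number of steps is bounded in terms of $k$. By continuity, for large $n$,
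\begin{equation}\label{esc2}
W^u(\tilde P)\text{ crosses }W^s(P)\quad\text{for all }\tilde\alpha\in(\tilde\alpha_c,2.1].
\end{equation}

In a nested window, $W^u(P)$ contains an arc $\Gamma'$ projecting onto $[-\frac32,\frac32]$. Any such arc has two subarcs, over $\pm[\frac14,\frac54]$, whose second images cover $[-\frac32,\frac32]$ again. So $H^{2j}\Gamma'$ contains $2^j$ such arcs. Points with equal abscissa on different ones have backward orbits that separate by at least $1/2$ within $2j$ steps. One backward step enlarges distances by at most the factor $C/\beta$. For large $p$, the arc $\Gamma'$ therefore fills dimension
\begin{equation}\label{fill2}
1+\frac{\ln2}{2\ln(C/\beta)}\ge1+\frac1{3\gamma p}.
\end{equation}

From now on $\A$ belongs to the saddle of the window, and $L$ is its period. Thus $L=p$ in a complete window and $L=pk$ in a nested one.

\begin{theorem}\label{t1}
Let $\gamma,\delta>0$, and let $k$ and $I_0$ be large. Then $[I_0,I_0+I_0^{3/4}]$ contains infinitely many complete and infinitely many nested windows, with $p\to\infty$. Each has a critical amplitude $I_c$ with the following properties.

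(a) At $I_c$ and at every amplitude of the window before it, $\A$ consists of $L$ disjoint connected bunches, whose diameters tend to $0$ as $p\to\infty$. Its upper box dimension is at most $1+2/(\gamma L)$.

(b) At every amplitude after $I_c$ in a complete window, $\A$ is connected and has diameter at least $cI^{5/24}$. Its lower box dimension is at least $2-C/\ln I$. Here $c$ and $C$ depend only on $\gamma$ and $\delta$.

(c) At every amplitude after $I_c$ in a nested window, $\A$ consists of $p$ connected bunches. Its lower box dimension is at least $1+k/(3\gamma L)$.
\end{theorem}

\begin{proof}
The confinement in (a) is Lemma \ref{crit}(a). The upper box dimension of a compact invariant set is at most the largest local Lyapunov dimension on it \cite{Hunt}. For norm at most $5$ and Jacobian at most $\beta$, this is at most $1+\ln5/\ln(5/\beta)$. This proves (a).

In (b), by (\ref{esc1}), the closure of each $W^u(\Pi^jP)$ contains $W^u(O)$, and Lemma \ref{big}(ii) applies. Part (c) follows in the same way from (\ref{esc2}) and (\ref{fill2}). The $p$ bunches remain disjoint there, because for large $n$ the nested window lies before the critical value of the complete one.
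\end{proof}

\section{Maximal Lyapunov exponent}\label{lyap}

\subsection{On the natural measures and their existence}

An SRB measure is an ergodic invariant probability measure with a positive maximal Lyapunov exponent $\lambda$ and with absolutely continuous conditional measures on unstable manifolds. The conditional densities are then positive and continuous along these manifolds \cite{LY}. Such a measure gives the time averages for a set of initial conditions of positive area.

We call an SRB measure {\em natural} for a window if its typical unstable manifolds cross the stable manifold of the saddle of that window. Its support then contains $\A$. By ergodicity, it is carried by the orbit of any forward invariant region that has the saddle in its interior.

From now on write $c_j=f^j(0)$. For fixed $\alpha<2$, the square over the core $[c_2,c_1]$, enlarged by $o(1)$, is a forward invariant box $\mathcal B$ for $H$. The next lemma rests on an idea of Yomdin \cite{Yomdin}.

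\begin{lemma}\label{long}
Let $\lambda_0>0$ and $m>2\ln5/\lambda_0$. There is $\eta>0$ such that, whenever $G$ is $C^m$-close to $f$, every SRB measure of $H$ in $\mathcal B$ with exponent at least $\lambda_0$ has typical unstable manifolds whose projections on the $X$ axis have length at least $\eta/2$.
\end{lemma}

\begin{proof}
Suppose that all forward images of a local unstable arc $\phi:[0,1]\to\mathcal B$ have diameter at most $\eta$. Fix $l$ and put $\phi_n=[H^{nl}\phi-H^{nl}\phi(0)]/\eta$. Then $|\phi_n|\le1$, and $\phi_{n+1}$ is the composition of $\phi_n$ with a rescaling of $H^l$. If $\eta$ is small in terms of $l$ and $m$, the derivatives of this rescaling of orders $1,\dots,m$ are at most $5^l$.

Put $M_n=\max(1,\|\phi_n^{(m)}\|_\infty)$. The interpolation inequality $\|\phi_n^{(i)}\|_\infty\le C_mM_n^{i/m}$ and the chain rule give $M_{n+1}\le C_m5^lM_n$. Using the inequality again with $i=1$, the exponent along the arc is at most $(\ln5+l^{-1}\ln C_m)/m$. For large $l$ this is less than $\lambda_0$.

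So a typical local unstable arc has an image of diameter greater than $\eta$. The $Y$ projection of that image is the $X$ projection of the preceding one, and the claim follows.
\end{proof}

We apply this near parameters at which the critical point of $f$ is strictly preperiodic. There are three types.
\begin{enumerate}
\item The parameter $\alpha_N$ at which $c_2<c_3<\dots<c_N=-X_+$. We have $\alpha_N\uparrow2$ as $N\to\infty$. For large $k$, a nested window has a parameter $\tilde\alpha$ near $\alpha_N$ at which the rescaled $f^k$ satisfies the same relation.
\item The parameter $\tilde\alpha_0$ at which the second image of the critical point of the rescaled $f^k$ is its negative fixed point. By the definition of $\Delta$, $\tilde\alpha_c\to\tilde\alpha_0$ as $n\to\infty$.
\item Parameters $\tilde\alpha>\tilde\alpha_0$, arbitrarily close to $\tilde\alpha_0$, at which the critical orbit of $f$ lands on $X_+$.
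\end{enumerate}
To obtain the third type, apply the escape argument to the curves $\tilde\alpha\mapsto f^j(0)$ over a short interval starting at $\tilde\alpha_0$. One end stays periodic and the other escapes, so one of these curves passes through $X_+$.

At all three types every cycle of $f$ is repelling, and every interval has an iterate that contains a neighborhood of $0$ \cite{dMvS}. That neighborhood is mapped onto a one-sided neighborhood of the fixed point on which the critical orbit lands. It then grows to cover the core of $f$ or of the rescaled $f^k$. In each case this core has the abscissa of the saddle of the window in its interior. By compactness, the number of steps is bounded for intervals of length $\eta/2$. The local stable manifold of the saddle is nearly vertical, so Lemma \ref{long} gives:

\smallskip
\noindent$(*)$ {\em Near a parameter of one of these types, and for large $n$, every SRB measure of $H$ in $\mathcal B$ with exponent at least $\lambda_0$ is natural.}
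\smallskip

Existence comes from the work of Wang and Young \cite[Theorems 1.1--1.3 and Appendix A]{WY}, which gives the following. Fix a strictly preperiodic parameter of $f$ and a neighborhood of it. There is $\lambda_0>0$ such that every family of embeddings that is sufficiently $C^3$-close to (\ref{wy}), with Jacobian of bounded distortion, has a set of parameters of positive measure in that neighborhood with two properties. The trapping region carries an SRB measure, and all periodic orbits in it have exponent at least $\lambda_0$.

Their transversality hypothesis holds in the quadratic family \cite{Tsujii}. The exponents of a hyperbolic measure are limits of exponents of periodic orbits \cite{Katok}, so the SRB measure also has exponent at least $\lambda_0$. Applying this to types 1 and 3 and using $(*)$, we obtain the following lemma.

\begin{lemma}\label{ex}
Let $\kappa>0$. In windows of both kinds, natural measures exist for a set $E_-$ of amplitudes of positive measure before $I_c$. In nested windows they also exist for a set $E_+$ of positive measure after $I_c$. In the rescaled parameter of the window, both sets lie within $\kappa$ of the critical value, and $E_-$ lies in any prescribed neighborhood of $\alpha_N$.
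\end{lemma}

Here and below the constants are chosen in the order $\kappa$, $N$, $k$, $\lambda_0$, $m$, $I_0$, $n$. The assertions hold for all sufficiently large even $n$.

\subsection{Maximal Lyapunov exponents of the exploding attractors}

After a nested explosion $\A$ contains the orbit of $P$, whose exponent per driving period is close to $k\ln2/L$. The natural measure does not acquire an exponent of this size at once.

\begin{theorem}\label{t2}
In a nested window, every natural measure at or before $I_c$ has $\lambda\le\ln5/L$ per driving period. For any natural measures $\mu_j$ at amplitudes tending to $I_c$ from the other side,
\[
\limsup_{j\to\infty}\lambda(\mu_j)\le\frac{\ln5}L .
\]
\end{theorem}

\begin{proof}
At or before $I_c$, a natural measure is carried by the orbit of the region $\mathcal D$ of the nested window. There the rescaled $\Pi^L$ has derivative of norm at most $5$. This proves the first claim.

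Now apply $(*)$ at the parameter of type 2, with $\lambda_0\le\ln5/k$. At $I_c$, an SRB measure in the orbit of $\mathcal B$ with $\lambda>\ln5/L$ would be natural, which contradicts the first claim. So all SRB measures there satisfy the bound.

Pass to a subsequence along which $\mu_j\to\mu$ and $\lambda(\mu_j)\to\lambda_*$. We may assume $\lambda_*>0$. The entropy of an SRB measure satisfies $h(\mu_j)=\lambda(\mu_j)$ \cite{LY}. Cutting off (\ref{eom}) outside a large disc turns the maps $\Pi$ into a $C^\infty$-convergent sequence of diffeomorphisms of the sphere.

For such a sequence, Buzzi, Crovisier and Sarig \cite{BCS} give a decomposition $\mu=(1-\tau)\mu'+\tau\mu''$ into invariant probability measures, with $0<\tau\le1$. The exponent is positive $\mu''$-almost everywhere, and
\[
\lim\lambda(\mu_j)=\tau\lambda(\mu''),\qquad\lim h(\mu_j)\le\tau h(\mu'').
\]
Thus $h(\mu'')\ge\lambda(\mu'')$. By Ruelle's inequality, equality holds for almost every ergodic component of $\mu''$. These components are therefore SRB measures \cite{LY}, and they lie in the orbit of $\mathcal B$. Hence $\lambda_*\le\lambda(\mu'')\le\ln5/L$.
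\end{proof}

By Young's formula \cite{Young}, the information dimension is $D_1=1+\lambda/(\lambda+\gamma)$. So $D_1$ stays below $1+2/(\gamma L)$ on both sides of $I_c$, sufficiently close to it.

\section{Generalized dimensions}\label{dim}

\subsection{Determination of bounds for the generalized dimensions}

The correlation sums used in \cite{BS} are finite-sample versions of
\begin{equation}
C_q(R)=\int\mu(B(z,R))^{q-1}\,d\mu(z),\qquad D_q=\lim_{R\to0}\frac{\ln C_q(R)}{(q-1)\ln R},
\end{equation}
where $B(z,R)$ is a disc in the Poincar\'e section and $q\neq1$. We do not assume that the limit exists. All bounds below hold for both the upper and the lower limit.

\begin{lemma}\label{mass}
Let the typical unstable manifolds of an SRB measure $\mu$ cross $W^s(O)$, where $O$ is any periodic saddle, and let $\Gamma\subset W^u(O)$ be a compact arc. Let $\Lambda$ be a Lipschitz constant of the map near the support of $\mu$. Let the stable multiplier of $O$ per step have modulus less than $\nu_0<1$, and put $s=\ln\Lambda/\ln(1/\nu_0)$.

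(a) For small $R$, all $j\ge0$ and all $z$ in the $j$th image of $\Gamma$,
\[
\mu(B(z,R))\ge c\,(R\Lambda^{-j})^{1+s}.
\]

(b) If $\Gamma$ fills dimension $D$, then $D_q\ge D$ for all $q\le0$.
\end{lemma}

\begin{proof}
(a) The measure $\mu$ dominates a positive average of arclength measures on arcs near $O$ that cross $W^s_{\rm loc}(O)$. We may take their ends at a uniform distance from it. When $n$ is a large multiple of the period, the $n$th image of each arc contains a subarc that follows $W^u_{\rm loc}(O)$ from end to end within distance $C\nu_0^n$.

Choose the least such $n$ with $C\nu_0^n\le R/2$. For $z\in W^u_{\rm loc}(O)$, each of these subarcs has length at least $R/2$ inside $B(z,R)$. The preimage of that part has length at least $R\Lambda^{-n}/2\ge cR^{1+s}$. By invariance of $\mu$, this proves the bound on $W^u_{\rm loc}(O)$. The general case follows because $j$ steps map a disc of radius $R\Lambda^{-j}$ into a disc of radius $R$.

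(b) Given $R$, take the largest $j$ for which the separation $cr^j$ in the definition of filling is at least $3R\ln^2R$. This gives $R^{-D+o(1)}$ points. Since $j=O(|\ln R|)$, part (a) gives $\mu(B(z,R))\ge R^C$ at each of them.

The total mass is $1$, so the mass cannot double $\ln^2R$ times. For each point $z$ there is therefore an integer $1\le i\le\ln^2R$ with
\[
\mu(B(z,(i+1)R))\le2\mu(B(z,iR)).
\]
The disc $B(z,iR)$ then contributes at least $1/2$ to $C_0(R)$. These discs are disjoint, so $C_0(R)\ge R^{-D+o(1)}$. For $q\le0$, Jensen's inequality gives $C_q\ge C_0^{1-q}$.
\end{proof}

To bound $D_q$ from above for negative $q$, we bound from below the mass of {\em every} disc centered on the attractor. The proof shows that finite pieces of unstable manifold approach all of the attractor at a rate fixed by the dissipation. It is a quantitative counterpart of the maximality results in \cite{Viana,CM,Kuch}.

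\begin{lemma}\label{up}
Let $N$ be large. Let the map (\ref{hl}) be sufficiently close to its one-dimensional limit at $\alpha=\alpha_N$, and let $\mu$ be a natural measure. Then the support of $\mu$ is $\overline{W^u(P)}$. For every $z$ in it and all small $R$,
\[
\mu(B(z,R))\ge cR^{(1+s)(1+4s)},\qquad s=\frac{\ln5}{\ln(1/\beta)} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the maximal invariant set in $\mathcal B$. It contains the support of $\mu$.

{\em Step 1: a lowest unstable arc.} At $\alpha_N$, the composition $g_+\circ g_+\circ g_-^{N-2}$ is increasing. It maps $(-X_+,X_+)$ through $(c_2,c_3)$ and $(-c_2,c_1)$ onto the short interval $(0,\sqrt{c_1+c_2})$. In particular it maps $\mathcal K=[-0.95,0.95]$ into itself. All its fixed points are attracting, because all cycles of $f$ are repelling. So there is exactly one, and it attracts $\mathcal K$.

This point continues to a saddle $O'$ of $H$ of period $N$, and $W^u(O')$ contains a graph $\ell=\{Y=u_1(X)\}$ over $\mathcal K$. Along the backward orbit of a point of $\ell$, let $Z_j$ be the abscissa at time $-j$. For $j\ge1$ and some $\eta=\eta(N)>0$, the following hold.
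\begin{itemize}
\item $|Z_j|\ge\eta$.
\item The number of positive terms among $Z_1,\dots,Z_j$ is odd only if $j\equiv N-1\pmod N$.
\item For those $j$, $-Z_j<c_2-\eta$.
\end{itemize}

We claim that every point of $\mathcal M$ over $\mathcal K$ lies on or above $\ell$. Let $Z_j+e_j$ be its backward abscissae, where the point of $\ell$ is chosen so that $e_0=0$. We must show $e_1\ge0$. Subtracting the equations of the two orbits gives
\[
e_{j-1}=a_je_j-b_je_{j+1},\qquad a_j=-2Z_j-e_j+o(1),\qquad0<b_j\le\beta .
\]
As long as $|e_1|,\dots,|e_i|\le\eta$, induction gives $e_i=t_ie_{i+1}$, where $t_0=0$ and $t_i=b_i/(a_i-t_{i-1})$. Here $|t_i|\le4\beta/\eta$, and $t_i$ has the sign of $-Z_i$. If this holds for all $i$, then $e_1=0$.

Otherwise let $j$ be the first index with $|e_j|>\eta$. Then $e_{j-1}=o(1)$, so $f(Z_j+e_j)=f(Z_j)+o(1)$. This forces $Z_j+e_j=-Z_j+o(1)$. The sign of $e_1$ is therefore that of $\prod_{i=1}^j(-Z_i)$. If it were negative, we would have $Z_j+e_j<c_2-\eta+o(1)$, which is outside $\mathcal B$. This proves the claim.

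{\em Step 2: enclosure.} The point $X^*=g_+^3(-X_+)\approx1.22$ lands on $X_+$ without meeting $0$. So $W^s(P)$ contains a nearly vertical curve $\Sigma$ across $\mathcal B$, near $X=X^*$. Let $\mathcal E$ be the set of points on or to the right of $\Sigma$ with $Y\in\mathcal K$ and $X\le G(Y,u_1(Y))$. Since $f(\pm0.95)<X^*$, its boundary lies in $\Sigma\cup H(\ell)$. By Step 1 and $\partial_YG<0$, every point of $\mathcal M$ on or to the right of $\Sigma$ belongs to $\mathcal E$.

The only two-sided orbit of $f$ in $[c_2,X^*]$ is the fixed point $X_+$. Indeed, the even iterates of a point of $(X_+,X^*]$ increase beyond $X^*$, while $f(X)>X$ on $[c_2,X_+)$. By compactness, a long orbit segment in $\mathcal M$ that stays to the left of $\Sigma$ lies in a small neighborhood of $P$, except for a bounded number of steps at its two ends.

{\em Step 3: rate of approximation.} Put $\Gamma=\ell\cup W^u_{\rm loc}(P)$. We claim that for large $n$, every $z\in\mathcal M$ lies within $C\beta^{n/2}$ of $H^j\Gamma$ for some $j\le2n+1$.

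Suppose first that $z\in H^j\mathcal E$ for some $j\in[n,2n]$. This set has area at most $C\beta^n$, so $z$ is within $C\beta^{n/2}$ of its boundary. The boundary lies in $H^{j+1}\ell\cup H^j\Sigma$, and $H^j\Sigma$ is within $C\beta^n$ of $P$. This gives the claim.

Otherwise, by Step 2, the orbit of $z$ stays near $P$ from time $-2n+O(1)$ to time $-n-O(1)$. Each step there multiplies its distance from $W^u_{\rm loc}(P)$ by $O(\beta)$. Each of the remaining $n+O(1)$ steps expands distances by at most $5$. For small $\beta$ the claim follows again.

{\em Step 4: mass.} The manifold $W^u(P)$ runs across $\mathcal K$, so it crosses $W^s(O')$. Hence all the sets $H^j\Gamma$ lie in $\overline{W^u(P)}$. Step 3 now gives $\mathcal M=\overline{W^u(P)}=\operatorname{supp}\mu$.

Lemma \ref{mass}(a) applies to both arcs of $\Gamma$, with $\Lambda=5$ and $\nu_0=\beta$. Choose the least $n$ with $C\beta^{n/2}\le R/2$. Then $B(z,R)$ contains a disc of radius $R/2$ centered on some $H^j\Gamma$ with $5^{-j}\ge cR^{4s}$. Its mass is at least $c(R^{1+4s})^{1+s}$.
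\end{proof}

\subsection{Explosion of the attractor and the jump of the generalized dimensions}

\begin{theorem}\label{t3}
Let $\gamma,\delta,\kappa>0$, let $k$ be large, and then let $I_0$ be large. For infinitely many windows of each kind in $[I_0,I_0+I_0^{3/4}]$, the sets $E_\pm$ of Lemma \ref{ex} can be chosen so that the following holds.

(a) For $I\in E_-$, every natural measure has support $\A$ and satisfies $D_q\le1+9/(\gamma L)$ for all $q$.

(b) At every amplitude after $I_c$ in a complete window, every natural measure satisfies $D_q\ge2-C/\ln I$ for all $q\le0$.

(c) At every amplitude after $I_c$ in a nested window, every natural measure satisfies $D_q\ge1+k/(3\gamma L)$ for all $q\le0$.

In particular, in a nested window natural measures exist at all $I_-\in E_-$ and $I_+\in E_+$, and
\begin{equation}\label{jump}
D_q(I_+)-1\ \ge\ \frac k{3\gamma L}\ \ge\ \frac k{27}\,\big[D_q(I_-)-1\big]\qquad\text{for all }q\le0 .
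\end{equation}
\end{theorem}

\begin{proof}
(a) The measure consists of $L$ diffeomorphic copies of a natural measure of the H\'enon-like map of the window. For this map $\ln(1/\beta)=\gamma L+O(1)$. Since $5\ln5<9$, Lemma \ref{up} gives $\mu(B(z,R))\ge cR^{1+9/(\gamma L)}$ on the support when $L$ is large. Inserting this into $C_q$ gives the bound.

(b) By (\ref{esc1}), the typical unstable manifolds of $\mu$ cross $W^s(O)$. Apply Lemma \ref{mass}(b) to the arc of Lemma \ref{big}(ii).

(c) Use (\ref{esc2}) and (\ref{fill2}) in the same way.
\end{proof}

\section{Summary}\label{sum}

For every damping and stiffness, the oscillator (\ref{eom}) has infinitely many explosions in each interval $[I,I+I^{3/4}]$ with $I$ large. Each takes place at one critical amplitude. A complete explosion raises the box dimension from nearly $1$ to nearly $2$. A nested explosion separates strange attractors that carry natural measures, and it multiplies $D_q-1$ by an arbitrarily large factor for all $q\le0$, including $q=-4$.

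Theorems \ref{t2} and \ref{t3} establish, for nested explosions, the contrast between the two indicators observed in \cite{BS}. The dimensions of negative order respond to the new part of the attractor as soon as it has any weight, however small. The Lyapunov exponent and the information dimension initially keep the bounds they had before the explosion.

The results have the following limits.
\begin{itemize}
\item The thresholds for $I_0$ and $p$ are not explicit, and the windows are very narrow. The jump (\ref{jump}) is large as a ratio, but small in absolute size when $p$ is large.
\item The existence of a natural measure after a complete explosion is not proved, so Theorem \ref{t3}(b) is conditional. Theorem \ref{t1}(b) is unconditional.
\item The sets $E_\pm$ lie within an arbitrarily small fraction of the window from $I_c$, but they are not shown to accumulate at $I_c$.
\item The shape of the later rise of the Lyapunov exponent, found to be nearly linear in \cite{BS}, is not determined here.
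\end{itemize}

\end{document}
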